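# Private conic feasibility in polynomial time with $k^{1+o(1)}$ violated constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to find a point of a public convex set in $\mathbb R^k$ that satisfies, up to slack $\eta$, all but a few constraints of a private list. For symmetric cones, Chu and Zhang gave a polynomial-time $(\varepsilon,\delta)$-differentially private algorithm that violates about $k^{3/2}/\varepsilon$ constraints. They proved a lower bound of $\Omega(k/\varepsilon)$ and left the exponent of $k$ as their main open question, even for linear programs. We show that the exponent is 1. Our algorithm runs in polynomial time, works for every public convex body with a separation oracle, and violates $k^{1+o(1)}/\varepsilon$ constraints, up to factors polylogarithmic in the other parameters.

## 1. Introduction

The private input is a list of $m$ rows $(a_i,b_i)\in\mathbb R^k\times\mathbb R$. Two lists are neighbors if they differ by adding or removing one row. The output must lie exactly in a public convex set, and its quality is measured by
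$$\operatorname{viol}_\eta(\hat x)=|\{i:\langle a_i,\hat x\rangle>b_i+\eta\}|.$$
In row-private symmetric cone programming (SCP) [CZ], the public set is a symmetric cone $K$, and $\|a_i\|,|b_i|\le U$, $R\ge1$ and $0<\eta\le U$. An instance is *$R$-feasible* if some point of $K$ of norm at most $R$ satisfies every row. Throughout,
$$L=\ln(e+UR/\eta).$$

### Previous results

Hsu et al. [HRRU] introduced the problem. Their bounds, and later ones for covering and packing programs [S+, ENNV26], are polynomial in $1/\eta$. The bounds polylogarithmic in $1/\eta$ are listed below, with further logarithmic factors omitted.

| Reference | Setting | Time | Violated rows |
|---|---|---|---|
| Kaplan et al. [KMMST] | LP | polynomial | $k^5L^{3/2}/\varepsilon$ |
| Ene et al. [ENNV25] | LP | polynomial | $k^2L^{1/2}/\varepsilon$ |
| Chu and Zhang [CZ] | SCP | polynomial | $k^{3/2}L^{1/2}/\varepsilon$ |
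| Exponential mechanism, see [CZ] | SCP | exponential | $kL/\varepsilon$ |
| **This paper** | any convex body | polynomial | $k^{1+o(1)}L^{3/2}/\varepsilon$ |

To our knowledge, $3/2$ was the best exponent of $k$ for polynomial-time algorithms of this kind. Chu and Zhang also prove that $\Omega(k/\varepsilon)$ violations are necessary when $R\le k$, $\eta\le UR/(Ck)$ and $\delta\le\varepsilon/C$, for an absolute constant $C$. Their hard instances have $O(kL/\varepsilon)$ rows.

### New result

As in [CZ, KMMST], we measure time in the real-arithmetic model, with exact oracle calls and continuous noise.

**Theorem 1.** Let $\mathcal C\subseteq B(0,R)\subset\mathbb R^k$ be a public convex body, given by a separation oracle and a ball $B(x_{\mathcal C},r_0)\subseteq\mathcal C$. Let the rows satisfy $\|a_i\|\le U$ and $|b_i|\le UR$. Let $0<\eta\le UR$ and $\varepsilon,\delta,\beta\in(0,1)$. There is an algorithm with the following properties.

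1. It is $(\varepsilon,\delta)$-differentially private on all inputs, feasible or not, and always outputs a point $\hat x\in\mathcal C$.
2. It runs in time polynomial in $m$, $k$, $L$, $\log(R/r_0)$ and $\log(1/(\varepsilon\delta\beta))$.
3. If some point of $\mathcal C$ satisfies every row, then with probability at least $1-\beta$,
$$\operatorname{viol}_\eta(\hat x)\le\frac{kL^{3/2}}{\varepsilon}\left(2^{O(\sqrt{\log (k+1)})}+O\Big(\log^{26}\frac{(m+2)L}{\delta\beta}\Big)\right).$$

Theorem 1 covers every $R$-feasible SCP. Take $\mathcal C=K\cap B(0,R)$. If $K$ has rank $r$ and Jordan identity $\mathbf e$, then $\mathcal C$ contains the ball of radius $R/(2\sqrt r)$ around $R\mathbf e/(2\sqrt r)$.

If $m$, $UR/\eta$, $1/\delta$ and $1/\beta$ are polynomial in $k$, or merely at most $\exp(k^{o(1)})$, the bound is $k^{1+o(1)}/\varepsilon$. This improves on [CZ] by a factor $k^{1/2-o(1)}$ and matches their lower bound up to $k^{o(1)}$.

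The improvement is not uniform in all parameters. The bound of [CZ] has a smaller power of $L$ and does not depend on $m$. When $\log(m/\delta\beta)=k^{o(1)}$, ours is smaller for $L\le k^{1/2-\Omega(1)}$. One can always obtain the smaller of the two bounds, up to constants and an additive $O(\log(1/\beta)/\varepsilon)$, by running both algorithms and comparing their violation counts with Laplace noise. We have not optimized the constants or the exponent 26.

### Ideas and credits

The private rescaling perceptrons publish a preconditioner, at the cost of $\operatorname{poly}(k)$ private releases. We keep the preconditioner $H$ hidden. In the regime above we release only $k^{o(1)}L$ vectors.

*Hidden preconditioner.* A row needs only its own norm under $H^{-1}$, and a few samples from $N(0,H^{-1})$ estimate all these norms. This step combines the $\ell_1$ Lewis weight iteration [CP], random projections for leverage scores [SS], and the privacy of Gaussian samples under small changes of covariance [BBDS, BGSUZ].

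*Few phases.* We use a weighted barrier method, in the spirit of [LS], in which each phase draws one sample from a log-concave distribution. This needs a regularizer of roughly linear growth in each row.

*Flattening.* Such a sample is private if the potential is strongly convex [MASN, GLL]. A regularizer of linear growth, however, has little curvature on rows with large residuals. Our main new tool restores the curvature. It locates large residuals with very noisy samples and adds regularizers centered near them. This can create new large residuals, but of much smaller total mass, so a recursion with $2^{O(\sqrt{\log k})}$ samples finishes the job. Recentering is reminiscent of iterative localization [FKT], and our analysis uses Maurey's approach to concentration [Mau].

## 2. Parameters and tools

By rescaling, assume $U=R=1$, so that $\eta\le1$. Until Section 7 we assume a public bound $n\ge 2$ on the number of rows, and exact sampling from log-concave distributions. Put
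$$d=k+1,\qquad J=\big\lceil\sqrt{\log_2d}\,\big\rceil,\qquad Q=\Big\lceil C_0\Big(18^J+\ln\frac{nL}{\delta\beta}\Big)\Big\rceil,\qquad \zeta=e^{-Q/2}.$$
Here $C_0$ is a large absolute constant, and we freely use that $Q$ exceeds any fixed constant. Since $J\le\ln Q$,
$$19\cdot18^J\le Q,\qquad d\le Q^J,\qquad Q^{J+20}\,\frac{nL}{\delta\beta}\le e^{Q/2}.\tag{1}$$
In particular, $Q^{20}ne^{-Q}\le\zeta$ and $Q^{20}L\zeta\le\delta\beta$.

Write $\|x\|_H^2=x^\top Hx$. For a function $F$ on a convex set, $\pi_F$ is the distribution on that set with density proportional to $e^{-F}$. We call $F$ *$\omega^{-1}$-strongly convex in $\|\cdot\|_H$* if $F-\|\cdot\|_H^2/(2\omega)$ is convex.

Write $P\approx_{\epsilon,\delta}P'$ if $P(S)\le e^\epsilon P'(S)+\delta$ and $P'(S)\le e^\epsilon P(S)+\delta$ for all events $S$. Along a chain of such relations with $\sum\epsilon_i\le1$, the endpoints are related with parameters $(\sum\epsilon_i,\,3\sum\delta_i)$.

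We use four standard facts.

**F1 (concentration; see [BL]).** Let $F$ be $\omega^{-1}$-strongly convex and $g$ be $G$-Lipschitz, both in $\|\cdot\|_H$. Under $\pi_F$ we have $\mathbb Ee^{g-\mathbb Eg}\le e^{\omega G^2/2}$. Consequently $\operatorname{Var}g\le\omega G^2$ and $\Pr[|g-\mathbb Eg|>G\sqrt{2\omega Q}]\le2e^{-Q}$.

**F2 (Prékopa–Leindler).** If nonnegative integrable functions satisfy $f_3(\frac{x+x'}2)^2\ge f_1(x)f_2(x')$ for all $x,x'$, then $(\int f_3)^2\ge\int f_1\int f_2$.

**F3 (advanced composition [DR]).** Consider two adaptive processes of at most $M$ steps whose next-step distributions satisfy $\approx_{\epsilon_1,\delta_1}$ after every common history, where $\epsilon_1\le1$. Their transcripts satisfy $\approx_{\epsilon',M\delta_1+\delta'}$ with $\epsilon'=\epsilon_1\sqrt{2M\ln(1/\delta')}+2M\epsilon_1^2$.

**F4 (log-concave sampling [LV, GLS]).** Let $X\subseteq B(0,R_1)\subset\mathbb R^d$ be a convex body with a separation oracle and a known inner ball of radius $r_1$. Let $F$ be convex and $\Lambda$-Lipschitz, with value and subgradient oracles. One can sample within total variation distance $\zeta$ of $\pi_F$ in time polynomial in $d$, $\log(1/\zeta)$, $\log(R_1/r_1)$ and $\log(2+\Lambda R_1)$. (Round a sublevel set with the ellipsoid method, then run hit-and-run.)

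The next two lemmas are simple consequences of standard arguments.

**Lemma 2.** Let $F$ be convex and Lipschitz on a convex body $X\subset\mathbb R^d$. Let $x\sim\pi_F$ and fix $x'\in X$. Then
$$\mathbb E[F(x)-F(x')]\le\mathbb E\langle\nabla F(x),x-x'\rangle\le d,\qquad \Pr[F(x)>F(x')+2d+2Q]\le e^{-Q}.$$

*Proof.* The first inequality is convexity. For $t\in(0,1)$, the map $x\mapsto(1-t)x+tx'$ sends $X$ into itself, so a change of variables gives
$$\mathbb E\,e^{F(x)-F((1-t)x+tx')}\le(1-t)^{-d}.$$
For the second inequality, apply Jensen's inequality, divide by $t$, and let $t\to0$ by dominated convergence. Taking $t=1/2$ and using convexity gives $\mathbb Ee^{(F(x)-F(x'))/2}\le2^d$. Markov's inequality then gives the tail bound. ∎

**Lemma 3.**

(a) If $H'=H+vv^\top$ and $\|v\|_{H^{-1}}^2\le\tau$, then $N(0,H^{-1})\approx_{\tau Q,\,2e^{-Q}}N(0,H'^{-1})$.

For (b) and (c), let $F,F'$ be $\omega^{-1}$-strongly convex on a common convex set, and let $F'-F$ be $G$-Lipschitz, all in $\|\cdot\|_H$. Let $x\sim\pi_F$ and $x'\sim\pi_{F'}$.

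(b) If $G\sqrt\omega\le1$, then $x\approx_{2G\sqrt{\omega Q},\,2e^{-Q}}x'$.

(c) If $\sigma^2\ge2\omega$, $2G\omega\le\sigma$, and $\xi\sim N(0,H^{-1})$ is independent, then $x+\sigma\xi\approx_{3G\omega\sqrt Q/\sigma,\,2e^{-Q}}x'+\sigma\xi$.

*Proof.* (a) The log density ratio at $\xi$ is $\frac12\ln(1+\|v\|_{H^{-1}}^2)-\frac12\langle v,\xi\rangle^2$. Under either law, $\langle v,\xi\rangle$ is a centered Gaussian of variance at most $\tau$. So both terms lie in $[0,\tau Q]$, except with probability $2e^{-Q}$.

(b) Put $t=G\sqrt\omega$. The function $g=\ln(\pi_F/\pi_{F'})$ is $G$-Lipschitz. Under $\pi_F$, F1 gives $1=\mathbb Ee^{-g}\le e^{-\mathbb Eg+t^2/2}$. Hence $g\le t^2/2+t\sqrt{2Q}\le2t\sqrt Q$, except with probability $2e^{-Q}$. The other direction is symmetric.

(c) Choose coordinates with $H=I$, and let $q,q'$ be the densities of the two sums. Given $x+\sigma\xi=y$, the point $x$ has potential $F+\|\cdot-y\|^2/(2\sigma^2)$, so its covariance is at most $\omega I$ by F1. Differentiating under the integral,
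$$\nabla\ln q(y)=\frac{\mathbb E[x\mid y]-y}{\sigma^2},\qquad-\nabla^2\ln q(y)=\frac I{\sigma^2}-\frac{\operatorname{Cov}(x\mid y)}{\sigma^4}\succeq\frac I{2\sigma^2}.$$
The same holds for $q'$.

Now replace $F$ by $(1-t)F+tF'$ in the conditional law. For a unit vector $v$, the $t$-derivative of the conditional mean of $\langle v,x\rangle$ is $-\operatorname{Cov}(\langle v,x\rangle,F'-F)$. By F1 and Cauchy–Schwarz, its absolute value is at most $\omega G$. Thus $\ln(q/q')$ is $(\omega G/\sigma^2)$-Lipschitz. Apply (b) to $-\ln q$ and $-\ln q'$. ∎

## 3. The algorithm

We make the slack a variable. Let $X=\mathcal C\times[0,3Q]\subset\mathbb R^d$, and write its points as $x=(\bar x,\mu(x))$. Define the affine functions
$$s_i(x)=b_i-\langle a_i,\bar x\rangle+\mu(x),\qquad v_i=\nabla s_i=(-a_i,1).$$

Each row has a *price* $p_i\ge0$ and a *scale* $\rho_i>0$, and is either *live* or *retired*. Sums and updates range over all rows unless restricted to live ones. The current values define
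$$u_i=\frac{s_i}{\rho_i},\qquad w_i=p_i\rho_i,\qquad H=I+\sum_i\frac{p_i}{\rho_i}v_iv_i^\top=I+\sum_iw_i\nabla u_i\nabla u_i^\top.$$
We call $w_i$ the *weight* of row $i$. A row is *heavy* if $w_i\ge1/(4n)$.

The scales are *valid* if $\|v_i\|_{H^{-1}}\le\rho_i$ for all $i$. Equivalently, every $u_i$ is 1-Lipschitz in $\|\cdot\|_H$, that is, $\nabla u_i\nabla u_i^\top\preceq H$.

We use two nonnegative convex functions on $\mathbb R$.

- The barrier is $\chi(u)=e^{-u}$ for $u\ge0$ and $\chi(u)=1-u$ for $u<0$. It is decreasing and 1-Lipschitz.
- The regularizer $\phi$ is the even function with $\phi(0)=0$ and $\phi'(z)=\min\{\ln(1+z),Q\}$ for $z\ge0$. It is $Q$-Lipschitz and satisfies $\phi(z)\ge(|z|-2)_+$. Also $\phi''(z)=1/(1+|z|)$ for $|z|<Z:=e^Q-1$.

Set
$$\lambda=\frac{\varepsilon}{Q^{15}\sqrt L},\qquad T=\lfloor Q^2L\rfloor,\qquad c=dQ^8,$$
$$\Phi(x)=\lambda\sum_{i\text{ live}}\chi(u_i(x)),\qquad A(x)=Q^4\sum_ip_i|s_i(x)|.$$
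To *release* a vector is to append it to the transcript. We will prove that the whole transcript is private.

**Main algorithm.** Run up to $Q$ independent trials. A trial starts with $y=(x_{\mathcal C},3Q)$ and with every row live, $p_i=0$ and $\rho_i=2$. It performs up to $T$ phases, each as follows.

1. Let $f=c\,\mu(\cdot)/\mu(y)+\Phi+A+\frac12\|\cdot\|^2$ on $X$, and let $x=\mathrm{Sample}(f,y)$.
2. Retire every live row with $u_i(x)<1$ or $w_i>\lambda$. For each row still live, add $Q^{-6}\lambda e^{-u_i(x)}/\rho_i$ to $p_i$.
3. Repeat the following $Q$ times, using the current $H$. Release $Q^2$ independent vectors $\xi\sim N(0,H^{-1})$. Then halve $\rho_i$ for every row whose average of $\langle v_i,\xi\rangle^2$ is at most $\rho_i^2/8$.
4. Multiply every $p_i$ by $1-1/Q$ and divide every $\rho_i$ by $1-1/Q$. Set $y=x$.
5. If $\mu(y)\le\eta$, output $\bar y$ and stop the whole algorithm.

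If no trial stops at step 5, output $x_{\mathcal C}$.

The procedure Sample maintains a convex function $F$ on $X$ and an affine *residual* $z_i$ for each heavy row. To *pin row $i$ at a point $\tilde x\in\mathbb R^d$* means to set $z_i=u_i-u_i(\tilde x)$ and then add the term $w_i\phi(z_i(\cdot))$ to $F$. Terms added by earlier pins stay in $F$ unchanged.

**Sample$(f,y)$.** Set $F=f$ and pin every heavy row at $y$. Call $\mathrm{Flatten}(J,Q^{11})$. Then draw $x\sim\pi_F$, release it, and return it.

**Flatten$(j,h)$.** If $j=0$, do nothing. Otherwise:

- (a) Call $\mathrm{Flatten}(j-1,Qh)$.
- (b) Draw $x\sim\pi_F$ and $\xi\sim N(0,H^{-1})$. Release only the *probe* $\tilde x=x+hQ^{-4}\xi$.
- (c) Pin at $\tilde x$ every heavy row with $|z_i(\tilde x)|>8h$.
- (d) Call $\mathrm{Flatten}(j-1,18h)$.

Three facts hold in every execution.

- Every $w_i\le2\lambda$. Indeed, $w_i$ increases only in step 2, by at most $\lambda$, and only if $w_i\le\lambda$.
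- A phase makes $2^J-1$ probes, so it pins each row at most $2^J\le Q$ times.
- The total number of releases is at most $QT(Q^3+Q)\le M:=2Q^6L$.

## 4. Flattening

In this section we fix one call of Sample and assume that the scales are valid. The quantities $w_i$, $u_i$ and $H$ do not change during the call. The *state* consists of $F$ and the current residuals.

Define the convex function
$$\mathcal E_h(x)=\sum_{i\text{ heavy}}w_i\,(|z_i(x)|-h)_+.$$
The state is *$(h,B)$-good* if $\pi_F(\mathcal E_h\le B)\ge1/2$. Increasing $h$ or $B$ preserves this property. The state is *$h$-flat* if it is $(h,h)$-good.

In Lemmas 4–6 we assume $h\ge2$ and $h,B,t,\Delta+3\le Q^{J+15}$. All applications will be in this range.

**Lemma 4 (tails).** In an $(h,B)$-good state, $\pi_F(\mathcal E_{2h}>2B+32t)\le2e^{-t}$ for $t\ge0$. This remains true if the sums in both the hypothesis and the conclusion are restricted to a fixed set of heavy rows.

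*Proof.* Let $S=\{\mathcal E_h\le B\}$ and $S'=\{\mathcal E_{2h}>2B+32t\}$, as subsets of $X$. Take $x\in S$ and $x'\in S'$. For a row in the sum, put $z=z_i(x)$, $z'=z_i(x')$ and
$$g_i=\phi(z)+\phi(z')-2\phi\big(\tfrac{z+z'}2\big)\ge0.$$
We claim that $\sum w_ig_i\ge t$.

The row is heavy, so $|z|\le h+4nB\le Z/2$ by (1). If $\max\{1,2|z|\}\le|z'|\le Z$, then $\phi''\ge1/(1+|z'|)$ between $z$ and $z'$, and therefore
$$g_i\ge\frac{(z'-z)^2}{4(1+|z'|)}\ge\frac{|z'|}{32}.\tag{2}$$

Suppose some row has $|z'|>Z$. Since $g_i$ does not decrease as $z'$ moves away from $z$, (2) gives $w_ig_i\ge Z/(128n)\ge t$, and the claim holds. Otherwise every row satisfies
$$(|z'|-2h)_+\le2(|z|-h)_++32g_i.$$
This is immediate if $|z'|\le\max\{2h,2|z|\}$, and follows from (2) if not. Summing with weights $w_i$ proves the claim.

The function $F-\sum w_i\phi(z_i)$ is convex, so $F(x)+F(x')-2F(\frac{x+x'}2)\ge t$. Applying F2 to $e^{-F}1_S$, $e^{-F}1_{S'}$ and $e^{-t/2-F}1_X$ gives $\pi_F(S)\pi_F(S')\le e^{-t}$. ∎

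**Lemma 5 (flatness gives curvature).** Suppose the state is $h$-flat with $h\ge32Q$. Then the convex set $\Omega=\{x\in X:\mathcal E_{2h}(x)\le3h\}$ satisfies $\pi_F(\Omega)\ge1-2e^{-Q}$. On $\Omega$, the function $F$ is $(30h)^{-1}$-strongly convex in $\|\cdot\|_H$.

*Proof.* The first statement is Lemma 4 with $t=Q$.

At $x\in\Omega$, the heavy rows with $|z_i(x)|>14h$ have total weight at most $1/4$. The rows that are not heavy also have total weight at most $1/4$. By validity, these two groups together contribute at most $H/2$ to $H$, in the semidefinite order. Every other row has $\phi''(z_i(x))\ge1/(15h)$. Hence the Hessian of $\frac12\|\cdot\|^2+\sum w_i\phi(z_i)$ at $x$ is at least $H/(30h)$. The rest of $F$ is convex. ∎

Suppose some pins change $F$ into $F'=F+P$. Their *cost* is
$$\ln\frac{\int_Xe^{-F}}{\int_Xe^{-F'}}=-\ln\mathbb E_{\pi_F}e^{-P}\ge0.$$
Costs of successive batches of pins add.

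**Lemma 6 (cheap pins create little excess).** Suppose pins of total cost at most $\Delta$ are added. Suppose the old state is $(h,B)$-good when $\mathcal E_h$ is restricted to the rows that receive no new pin. Then the new state is $(2h,\,2B+33\Delta+100)$-good.

*Proof.* Let $\mathcal E^\circ$ denote the restricted sum. We have $d\pi_{F'}/d\pi_F\le e^{\Delta-P}\le e^\Delta$. The first inequality gives $\pi_{F'}(P>\Delta+3)\le e^{-3}$. The second, with Lemma 4 for $t=\Delta+3$, gives
$$\pi_{F'}(\mathcal E^\circ_{2h}>2B+32\Delta+96)\le2e^{-3}.$$
Since $\phi(z)\ge(|z|-2)_+$, the newly pinned rows contribute at most $P$ to the new $\mathcal E_{2h}$. Finally, $3e^{-3}<1/2$. ∎

**Proposition 7.** Let $0\le j\le J$, $h\ge Q^{11}$ and $Q^jh\le Q^{J+11}$. Suppose $\mathrm{Flatten}(j,h)$ starts in an $(h,Q^jh)$-good state. Then, except with probability $(2^j-1)\zeta$:

1. the final state is $18^jh$-flat;
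2. the pins added have total cost at most $19jQ^{j-1}h$, which is at most $Q^jh$;
3. whenever this call or a nested call, with parameters $(j',h')$, makes its probe, the state is $Q^2h'$-flat.

*Proof.* We use induction on $j$. The case $j=0$ is the hypothesis, so let $j\ge1$.

*Step (a).* The initial state is $(Qh,\,Q^{j-1}\cdot Qh)$-good, so the induction hypothesis applies. Condition on an outcome in which its conclusions hold. The resulting state has two properties.

- It is $18^{j-1}Qh$-flat, hence $Q^2h$-flat. This gives item 3 for the present call.
- It is $(2h,36Q^jh)$-good, by Lemma 6 with $B=\Delta=Q^jh$.

*Step (b).* Let $\Omega$ be the set given by Lemma 5 for the flatness parameter $Q^2h$. Let $\bar u_i$ be the mean of $u_i$ under $\pi_F$ conditioned on $\Omega$. Call a point $x'$ *typical* if $|u_i(x')-\bar u_i|\le hQ^{-3}$ for all $i$. Since $\sqrt{60Q^3h}\le hQ^{-3}$, F1 shows that the typical points have $\pi_F$-measure at least $1-(2n+2)e^{-Q}\ge1/2$.

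Except with probability $(4n+4)e^{-Q}\le\zeta$, the draws $x$ and $\xi$ satisfy all of the following:

- $x$ is typical;
- $\mathcal E_{4h}(x)\le73Q^jh$, by Lemma 4 with $t=Q$;
- $|u_i(\tilde x)-u_i(x)|\le hQ^{-3}$ for all $i$, because $\langle\nabla u_i,\xi\rangle$ has variance at most 1.

Fix such an outcome.

*Step (c).* Every row about to be pinned has $|z_i(x)|>7h$. So these rows have total weight at most $\mathcal E_{4h}(x)/(3h)\le25Q^j$.

Every typical point $x'$ satisfies $|u_i(x')-u_i(\tilde x)|\le3hQ^{-3}$ for all $i$. At such a point, the new pins add at most $25Q^j\cdot Q\cdot3hQ^{-3}$ to $F$. Their cost is therefore at most
$$75Q^{j-2}h+\ln2\le Q^{j-1}h/3.$$
At a typical point, every heavy row not being pinned has $|z_i(x')|\le9h$. So the old state, restricted to those rows, is $(9h,0)$-good. By Lemma 6 the new state is $(18h,\,11Q^{j-1}h+100)$-good, and hence $(18h,\,Q^{j-1}\cdot18h)$-good.

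*Step (d).* The induction hypothesis now applies again. It gives item 1 and completes item 3. The costs of steps (a), (c) and (d) total at most
$$19(j-1)Q^{j-1}h+\tfrac13Q^{j-1}h+18Q^{j-1}h\le19jQ^{j-1}h.$$
The failure probabilities total at most $2(2^{j-1}-1)\zeta+\zeta$. ∎

**Corollary 8.** Suppose $f(y)\le5dQ^9$. Except with probability $Q\zeta$, every probe of a call $\mathrm{Flatten}(j,h)$ is made in a $Q^2h$-flat state, and the final draw of Sample is made in a $Q^{12}$-flat state.

*Proof.* After the initial pins, $F(y)=f(y)$. Also $\mathcal E_{Q^{11}}\le\sum w_i\phi(z_i)\le F$, because $f\ge0$. By Lemma 2 the state is $(Q^{11},dQ^{11})$-good. Since $d\le Q^J$ and $18^J\le Q$, Proposition 7 gives the claim. ∎

## 5. Analysis of the phases

Put $\kappa=50dQ^6$ and $\gamma=Q^{-2}$. Call the configuration between two phases *regular* if
$$\text{the scales are valid},\qquad\sum_iw_i\le17d,\qquad\Phi(y)\le\kappa.$$
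A trial starts in a regular configuration, since then $H=I$, $\|v_i\|\le2$, $w_i=0$ and $u_i(y)\ge Q$.

A superscript $+$ denotes a value at the end of a phase.

**Lemma 9.** Suppose a phase starts with valid scales. Except with probability $\zeta$, the scales stay valid throughout the phase and it ends in a regular configuration.

*Proof.* By the chi-squared tail bound, each average in step 3 is within a factor 2 of $\|v_i\|^2_{H^{-1}}$, except with probability $2e^{-Q^2/16}$. A union bound over the at most $nQ$ averages costs at most $\zeta$. Assume that all are accurate.

*Validity.* Steps 2 and 3 only increase $H$. A scale is halved only when $\|v_i\|_{H^{-1}}\le\rho_i/2$. In step 4 the new matrix is at least $(1-1/Q)^2$ times the old one, and the change of scales compensates for this.

*Total weight.* Consider one round of step 3, and let $W=\sum w_i$. A row whose scale is not halved has $\rho_i^2\le16\|v_i\|_{H^{-1}}^2$. The total weight of such rows is at most
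$$16\sum_i\frac{p_i}{\rho_i}\|v_i\|_{H^{-1}}^2=16\operatorname{tr}\big(H^{-1}(H-I)\big)\le16d.$$
So the round replaces $W$ by at most $W/2+8d$. Initially $W\le n$, so after $Q$ rounds $W\le17d$. Step 4 does not change the weights.

*Barrier.* Consider a row still live after step 2, and let $u\ge1$ be its value $u_i(x)$ at that time. Suppose its scale is halved $N$ times. Then
$$u_i^+(x)=(1-1/Q)2^Nu,\qquad w_i^+\ge Q^{-6}\lambda e^{-u}2^{-N}.$$
If $u\le Q$, then $u_i^+(x)\ge u-1+(2^N-1)(1-1/Q)\ge u-1+N\ln2$. Hence $\lambda\chi(u_i^+(x))\le eQ^6w_i^+$. If $u>Q$, then $\chi(u_i^+(x))\le e^{1-Q}$. Summing gives $\Phi^+(x)\le17e\,dQ^6+1\le\kappa$. ∎

### Inequalities for one phase

Fix a phase that starts in a regular configuration. The symbols $y$, $u_i$, $A$ and $\Phi$, and the set of live rows, refer to the start of the phase. Let $x$ be the point returned by Sample, and put
$$\theta=\frac{\mu(x)}{\mu(y)},\qquad\alpha=(1+\gamma)A(y),\qquad\alpha^+=(1+\gamma)A^+(x).$$

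The point $x$ is drawn from $\pi_F$, where $F=f+P$ and $P$ is the sum of all pins. Each row has at most $Q$ pins, and each pin is $Qp_i$-Lipschitz as a function of $s_i$. So, whatever happens inside Flatten, every $x'\in X$ satisfies
$$|P(x)-P(x')|,\ \ |\langle\nabla P(x),x-x'\rangle|\ \le\ Q^2\sum_ip_i|s_i(x)-s_i(x')|\ \le\ \gamma\big(A(x)+A(x')\big).\tag{3}$$

Define
$$\Theta=c\theta+\Phi(x)+(1-\gamma)A(x).$$
By (3), regularity and $\frac12\|y\|^2\le5Q^2$, we have $\Theta\le c+\alpha+\kappa+5Q^2+F(x)-F(y)$. Apply Lemma 2 conditionally on $F$, then average over $F$. Conditionally on the start of the phase, this gives
$$\mathbb E\Theta\le c+\alpha+2\kappa,\qquad\Pr[\Theta>c+\alpha+2\kappa]\le e^{-Q}.\tag{4}$$

For $x'\in X$, define
$$S(x')=\lambda\sum_{i\text{ live}}|\chi'(u_i(x))|\;\big(u_i(x')\big)_+.$$
Splitting the sum according to whether $u_i(x)\le Q$ gives
$$S(x)\le Q\Phi(x)+nQe^{-Q}\le Q\Phi(x)+1.\tag{5}$$

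The function $A$ depends on the prices but not on the scales. So if $u_i(x')\ge0$ for every row that survives step 2, the price updates give
$$A^+(x')\le(1-1/Q)A(x')+\gamma S(x').\tag{6}$$
This applies to $x'=x$. Using (5) and $(1+\gamma)(1-\frac1Q)\le(1-\gamma)(1-\frac1{2Q})$, we obtain
$$\alpha^+\le\Big(1-\frac1{2Q}\Big)(1-\gamma)A(x)+\frac12\Phi(x)+1.\tag{7}$$

### Invariants on every input

**Proposition 10.** On every input, feasible or not, the following hold throughout the algorithm, except with probability $2Q^4L\zeta$.

1. The scales are valid.
2. The conclusion of Corollary 8 holds in every phase.
3. Each trial retires at most $\Gamma:=14\,dQ^{26}L^{3/2}/\varepsilon$ rows.

*Proof.* We show inductively that, outside the failure events of Lemma 9 and (4), each phase starts in a regular configuration with $\alpha\le4Qc$. A trial starts with $\alpha=0$. Lemma 9 preserves regularity. By (7) and (4),
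$$\alpha^+\le\Big(1-\frac1{2Q}\Big)\Theta+1\le4Qc-2c+c+2\kappa+1\le4Qc.$$

In each such phase, $f(y)\le c+\kappa+4Qc+5Q^2\le5dQ^9$. Thus Corollary 8 applies.

Similarly, $\Phi(x)\le\Theta\le5dQ^9$. A live row with $u_i(x)<1$ contributes at least $\lambda/e$ to $\Phi(x)$. At most $17d/\lambda$ rows have $w_i>\lambda$. So a phase retires at most $14dQ^9/\lambda$ rows, and multiplying by $T$ gives item 3.

There are at most $Q^3L$ phases, and each fails with probability at most $(Q+2)\zeta$. ∎

### Progress on feasible inputs

**Proposition 11.** If some point of $\mathcal C$ satisfies every row, each trial stops at step 5 with probability at least $1/2$.

*Proof.* Lift that point to $x^*\in X$ with $\mu(x^*)=0$. Then $\|x^*\|\le1$ and $s_i(x^*)\ge0$ for all $i$.

Consider a phase that starts in a regular configuration. The four terms of $f$ contribute to $\langle\nabla f(x),x-x^*\rangle$ as follows.

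- The linear term contributes $c\theta$.
- The barrier contributes $\lambda\sum_{i\text{ live}}|\chi'(u_i(x))|\,(u_i(x^*)-u_i(x))\ge S(x^*)-S(x)$.
- By convexity, $A$ contributes at least $A(x)-A(x^*)$.
- The quadratic term contributes at least $-1$.

Combining these with (3), (5) and Lemma 2 gives
$$\mathbb E[c\theta+S(x^*)]\le Q\,\mathbb E\Phi(x)+2A(x^*)+d+2.\tag{8}$$
From (7) and (4),
$$\mathbb E\big[c\theta+\tfrac12\Phi(x)+\alpha^+\big]\le c+\alpha+2\kappa+1.\tag{9}$$
From (6) with $x'=x^*$,
$$A^+(x^*)\le A(x^*)-\frac{A(x^*)}Q+\frac{S(x^*)}{2Q}.\tag{10}$$

Define the potential $V=\alpha+A(x^*)\ge0$. Add (9), the expectation of (10), and $1/(2Q)$ times (8). The terms in $\Phi(x)$ and $S(x^*)$ cancel, leaving
$$\mathbb E\Big[\Big(1+\frac1{2Q}\Big)c\theta+V^+\Big]\le c+V+3\kappa.$$
Since $3\kappa\le c/(4Q)$,
$$\Big(1+\frac1{2Q}\Big)c\;\mathbb E[1-\theta]\ge\frac c{4Q}+\mathbb EV^+-V.\tag{11}$$

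Let $N$ be the first phase after which $\mu(y)\le\eta$ or the configuration is not regular. Set $N=T$ if there is no such phase. The event $N\ge t$ is determined before phase $t$, and it implies that phase $t$ starts in a regular configuration. We may therefore sum (11) over $t\le N$. Since $V=0$ initially,
$$\Big(1+\frac1{2Q}\Big)\,\mathbb E\sum_{t\le N}(1-\theta_t)\ge\frac{\mathbb EN}{4Q}.$$

Use $1-\theta_t\le\ln(1/\theta_t)$ for $t<N$, and $1-\theta_N\le1$. The logarithms telescope, and $\mu(y)>\eta$ before phase $N$. So the sum is always at most $1+\ln(3Q/\eta)$, and
$$\mathbb EN\le8Q\big(1+\ln(3Q)+L\big)\le T/4.$$
Thus $\Pr[N=T]\le1/4$. By Lemma 9, regularity fails with probability at most $T\zeta\le1/4$. In all other cases the trial stops at step 5. ∎

## 6. Privacy

**Proposition 12.** Let $D$ and $D'$ be inputs with at most $n$ rows, where $D'$ has one additional row, numbered $0$. Their transcripts satisfy $\approx_{\varepsilon/2,\;O(Q^6L\zeta)}$.

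*Proof.* The price, scale, status and pins of a row are functions of that row and the transcript alone. The point $y$ and the position in the program are functions of the transcript alone.

So, after a common transcript prefix, the two runs agree on every common row. Marking the run on $D'$ by primes, we have
$$H'=H+w_0\nabla u_0\nabla u_0^\top,\qquad F'=F+g(u_0(\cdot)).$$
Here $g$ is convex, with Lipschitz constant at most $\lambda+w_0Q^4+w_0Q^2\le3\lambda Q^4$.

Call a prefix *safe* for an input if the state it determines on that input meets three conditions:

- the scales are valid;
- if the next release is the probe of a call $\mathrm{Flatten}(j,h)$, the state is $Q^2h$-flat;
- if the next release is the final draw of Sample, the state is $Q^{12}$-flat.

**One release.** We claim that after a prefix safe for both inputs, the next releases satisfy $\approx_{\epsilon_1,\zeta}$, where
$$\epsilon_1=\lambda Q^{11}=\frac{\varepsilon}{Q^4\sqrt L}.$$

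Validity for $D'$ and $w_0\le1/2$ give $H\succeq H'/2$. Hence $\|\nabla u_0\|_{H^{-1}}^2\le2$, and $F'-F$ is $G$-Lipschitz in $\|\cdot\|_H$ with $G=5\lambda Q^4$. Lemma 3(a) also gives
$$N(0,H^{-1})\approx_{4\lambda Q,\,2e^{-Q}}N(0,H'^{-1}).\tag{12}$$
This proves the claim for the releases in step 3.

For a release inside Sample, let $\hat h$ be the flatness parameter in the definition of safety. Let $\Omega$ and $\Omega'$ be the sets that Lemma 5 gives for the two inputs. The extra row can only increase $\mathcal E_{2\hat h}$, so $\Omega'\subseteq\Omega$. Thus conditioning on $\Omega$ changes each of $\pi_F$ and $\pi_{F'}$ by at most $2e^{-Q}$ in total variation.

On $\Omega$, the function $F$ is $\omega^{-1}$-strongly convex in $\|\cdot\|_H$ with $\omega=30\hat h$. So is $F'$, because $g$ is convex. We apply Lemma 3 to the conditioned laws.

- For the final draw, $\omega=30Q^{12}$ and $G\sqrt\omega\le1$. Part (b) gives privacy parameter at most $55\lambda Q^{10.5}$.
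- For a probe, $\omega=30Q^2h$ and $\sigma=hQ^{-4}$. We have $\sigma^2\ge2\omega$ because $h\ge Q^{11}$, and $2G\omega/\sigma=300\lambda Q^{10}\le1$. Part (c) gives privacy parameter $450\lambda Q^{10.5}$. Changing the noise covariance from $H^{-1}$ to $H'^{-1}$ adds $4\lambda Q$, by (12).

In both cases the privacy parameter is at most $\epsilon_1$. The additive errors total $O(e^{-Q})\le\zeta$. This proves the claim.

**Composition.** For the analysis only, halt both runs at the first prefix that is unsafe for $D$ or for $D'$. Apply F3 with $\delta'=\zeta$. Since
$$\epsilon_1\sqrt{MQ}+2M\epsilon_1^2=\varepsilon\sqrt{2/Q}+4\varepsilon^2/Q^2\le\varepsilon/2,$$
the halted transcripts satisfy $\approx_{\varepsilon/2,\delta_2}$ with $\delta_2=(M+1)\zeta$.

By Proposition 10, a run reaches a prefix unsafe for its own input with probability at most $\delta_3=2Q^4L\zeta$. Unsafety for a fixed input is a property of the transcript. Therefore the halted run on $D$ ends at a prefix unsafe for $D'$ with probability at most $e^{\varepsilon/2}\delta_3+\delta_2$. The same holds with $D$ and $D'$ exchanged.

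Each true transcript is thus within total variation distance $3\delta_3+\delta_2$ of its halted version. Chaining the three relations proves the proposition. ∎

## 7. Proof of Theorem 1

It remains to remove the two assumptions of Section 2 and collect the bounds.

**The bound $n$.** Let $\Delta_0=(2/\varepsilon)\ln(8/\delta)$. Draw a Laplace variable of scale $2/\varepsilon$, clip it to $[-\Delta_0,\Delta_0]$, and call the result $Y$. Publish
$$n=\lceil m+2+\Delta_0+Y\rceil.$$
Clipping occurs with probability $\delta/8$, so this step is $(\varepsilon/2,\delta/2)$-private. Always $m+2\le n\le m+3+2\Delta_0$. In particular, $n$ bounds the size of the input and of all its neighbors.

**Running time.** In every execution $\rho_i\ge2^{-QT}$ and $w_i\le2\lambda$, and each phase starts with $\mu(y)>\eta$. So the logarithm of the Euclidean Lipschitz constant of every $F$ is polynomial in $Q$ and $L$. Each $F$ is an explicit sum of $O((m+1)Q)$ convex terms.

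By F4, each draw from $\pi_F$ can be implemented in polynomial time within total variation distance $\zeta$. On every input, this changes the law of the transcript by at most $M\zeta$. The number of draws and all other operations are polynomial as well.

**Privacy.** Given $n$, Proposition 12 and the sampling error give parameters $(\varepsilon/2,\,O(Q^6L\zeta))$. The second parameter is at most $\delta/2$ by (1). The output is a function of the transcript and always lies in $\mathcal C$. Composing with the release of $n$ gives $(\varepsilon,\delta)$-privacy.

**Utility.** On a feasible input, Proposition 11 shows that all $Q$ trials fail with probability at most $2^{-Q}\le\zeta$. When a trial stops at step 5, every live row has $s_i(y)>0$ by step 2. Such a row satisfies
$$\langle a_i,\bar y\rangle<b_i+\mu(y)\le b_i+\eta.$$
So only rows retired in that trial can be violated. By Proposition 10,
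$$\operatorname{viol}_\eta(\hat x)\le\frac{14\,(k+1)\,Q^{26}L^{3/2}}{\varepsilon},$$
except with probability $\zeta+2Q^4L\zeta+M\zeta\le\beta$.

If $m\le1/\varepsilon$, the bound in the theorem is trivial. Otherwise $n=O(m\ln(8/\delta))$, and so
$$Q=O\Big(18^{\sqrt{\log_2(k+1)}}+\log\frac{(m+2)L}{\delta\beta}\Big).$$
Substituting this estimate proves Theorem 1. ∎

We leave open whether the factor $2^{O(\sqrt{\log k})}$ can be made polylogarithmic, and whether the dependence on $L$ and $m$ in [CZ] can be achieved together with exponent 1 in $k$.
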